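\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\TT{\mathbb T}
\def\EE{\mathbb E}
\def\KK{\mathcal K}
\def\veps{\varepsilon}

\begin{document}

\title[Orbits along the primes]{Totally minimal systems and polynomial orbits along the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner, Huang, Shao, Weiss and Ye asked whether a generic orbit of a totally minimal system stays dense when it is sampled at prime times only. We show that it does. The same holds for several independent polynomials evaluated at the primes, and for commuting homeomorphisms. We also prove that totally minimal systems satisfy van der Waerden's theorem with a prime common difference. The method adapts an induction on the degree which Bayart and Costakis used for rotated orbits of hypercyclic operators.
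\end{abstract}

\maketitle

\section{Introduction}

A dense orbit often stays dense after most of its points have been removed. In this paper a \emph{system} is a pair $(X,T)$, where $X$ is a compact metric space and $T$ is a homeomorphism of $X$. It is \emph{minimal} if all orbits are dense, and \emph{totally minimal} if $T^q$ is minimal for every $q\geq1$. A property holds for \emph{generic} $x$ if it holds on a dense $G_\delta$ set. We call $P_1,\dots,P_d\in\ZZ[t]$ \emph{independent} if no nontrivial linear combination of them is constant.

Total minimality is a condition on arithmetic progressions of times, but it controls much sparser sets. Glasner, Huang, Shao, Weiss and Ye \cite[Theorem E]{GHSWY} proved that, in a totally minimal system, $\{T^{P(n)}x;\ n\in\ZZ\}$ is dense for generic $x$ when $P$ is quadratic. Qiu \cite{Q} then obtained the density of $\{(T^{P_1(n)}x,\dots,T^{P_d(n)}x);\ n\in\ZZ\}$ in $X^d$ for independent polynomials of any degree. For weakly mixing minimal systems, results of this kind go back to Huang, Shao and Ye \cite{HSY19}. Immediately after their question on polynomials, the authors of \cite[Section 1.1.3]{GHSWY} single out the following problem as a more challenging one. We write $\PP$ for the set of primes.
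\medskip

{\bf Question.} Let $(X,T)$ be totally minimal. Is $\{T^px;\ p\in\PP\}$ dense in $X$ for generic $x$?
\medskip

There is little room in this statement. Suppose that $X$ is infinite and that $T$ is minimal but not totally minimal. Then, for some prime $\ell$, $T$ permutes cyclically $\ell$ infinite clopen sets which partition $X$. The only prime time at which $x$ returns to its own piece is $\ell$, so no orbit along the primes is dense. One cannot ask for all points either, by the examples of Pavlov \cite{P}.

Two natural approaches fall short. If $T$ has a totally ergodic invariant measure, Vinogradov's estimates give a positive answer. However, by Lehrer's theorem \cite{L}, there are totally minimal systems whose only invariant measure is isomorphic to that of an odometer. As for the structure theory of \cite{GHSWY}, it describes return times up to a set which is not piecewise syndetic \cite{GKL}, and $\PP$ is itself such a set.

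Our main result answers the question, together with its polynomial version.

\begin{theorem}\label{main}
For an infinite minimal system $(X,T)$, these three properties are equivalent.
\begin{itemize}
\item[(i)] $T$ is totally minimal.
\item[(ii)] Whenever $P_1,\dots,P_d\in\ZZ[t]$ are independent, the set
$$\{(T^{P_1(p)}x,\dots,T^{P_d(p)}x);\ p\in\PP\}$$
is dense in $X^d$ for generic $x$.
\item[(iii)] $\{T^px;\ p\in\PP\}$ is dense in $X$ for some $x$.
\end{itemize}
\end{theorem}

The implication (i)$\implies$(ii) is a special case of a statement on commuting homeomorphisms. Consider an action $(T^v)_{v\in\ZZ^r}$ on $X$ such that
\begin{equation}\tag{M}
T^v\text{ is minimal for every }v\neq0.
\end{equation}
For $r=1$ this is total minimality. We say that $E\subset\PP$ has \emph{positive proportion} if $\liminf_N\frac{\log N}{N}\,\mathrm{card}(E\cap[1,N])>0$.

\begin{theorem}\label{commuting}
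Assume {\rm(M)} and let $Q_1,\dots,Q_d\in\ZZ[t]^r$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $Q_i=P_iv_i$, where $P_1,\dots,P_d$ are independent and $v_i\in\ZZ^r\setminus\{0\}$.
\item[(b)] The action is topologically weakly mixing, and the $Q_i$ and the $Q_i-Q_j$, $i\neq j$, are nonconstant.
\end{itemize}
Then, for all nonempty open sets $U_0,\dots,U_d$, the set
$$\{p\in\PP;\ U_0\cap T^{-Q_1(p)}U_1\cap\dots\cap T^{-Q_d(p)}U_d\neq\emptyset\}$$
has positive proportion. Moreover, $\{(T^{Q_1(p)}x,\dots,T^{Q_d(p)}x);\ p\in\PP\}$ is dense in $X^d$ for generic $x$.
\end{theorem}

Case (b) is the prime version of the abelian case of \cite{HSY19}. We know of no earlier result on the Question for general totally minimal systems. For $r\geq2$, case (a) seems to be new even along the integers. The proof, in Section 2, takes its scheme from the work of Bayart and Costakis \cite{BC} on orbits of hypercyclic operators rotated by polynomial phases.

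\medskip

In Section 3 we turn to arithmetic progressions. Multiple recurrence along $\PP-1$ holds in every minimal system \cite{WZ,FHK}. In totally minimal systems it also holds along every residue class \cite[Theorem D]{GHSWY}. We show that one may then use the primes themselves.

\begin{theorem}\label{vdw}
Let $(X,T)$ be totally minimal and let $U_0,\dots,U_d$ be open. If
$$U_0\cap T^{-n}U_1\cap\dots\cap T^{-dn}U_d\neq\emptyset$$
for some $n\in\ZZ$, then this holds for all $n$ in a set of primes of positive proportion. In particular, the conclusion holds when $U_0=\dots=U_d\neq\emptyset$.
\end{theorem}

\section{Proof of the main result and of its extension to commuting maps}

\subsection{The strategy}
We borrow two ideas from \cite{BC}. The first one appears in Section 2 of that paper and originates with Shkarin \cite{S}. When an orbit is coupled with a rotation of a compact group, the phases which can be reached above a given point form a coset of a closed subgroup. For us this will handle the polynomials of degree one.

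The second one is the induction of \cite[Section 3]{BC}. The possible positions of an uncontrolled term are covered by finitely many sets, and a correcting time $s_j$ is attached in advance to each of them. The simpler polynomials created by all the $s_j$ are then controlled simultaneously by the induction hypothesis, so that one of the times $n+s_j$ succeeds. This is a form of the PET induction of Bergelson \cite{B}, whose topological versions were developed in \cite{BL,HSY19}.

The observation which leads to the primes is that \emph{the number of correcting times is known before they are chosen}. Here is the simplest case. Let $T$ be totally minimal, let $\mu$ be an invariant probability measure, and let $U,V$ be nonempty open sets. Write $X=\bigcup_{j=1}^LT^{-j}V$. Since $T^{L!}$ is minimal, we can choose successively multiples $s_1,\dots,s_L$ of $L!$ such that $U'=\bigcap_jT^{s_j-j}U$ is nonempty. If $y\in U'$ and $T^{n+j}y\in V$, then $T^{j-s_j}y\in U\cap T^{-n-s_j}V$. Hence
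$$\sum_{j=1}^L\mu(U\cap T^{-n-s_j}V)\geq\mu(U')>0\qquad\text{for every }n\in\ZZ.$$
The set $\{s_1,\dots,s_L\}$ misses a residue class modulo every prime. The prime tuples conjecture would therefore provide $n$ such that all the $n+s_j$ are prime. Fortunately it is enough to make them coprime to a large fixed integer, as we shall see in Corollary \ref{transfer}.

To iterate this argument we need a quantitative way of missing residue classes.

\begin{definition}
A finite set $S\subset\ZZ$ is \emph{$k$-thin} if it meets at most $\max(1,\ell/k)$ residue classes modulo each prime $\ell$. A sequence $\gamma:\ZZ\to[0,1]$ is \emph{thinly syndetic} if, for every $k\geq1$, there are a nonempty $k$-thin set $S$ and $\eta>0$ such that $\max_{s\in S}\gamma(n+s)\geq\eta$ for all $n\in\ZZ$.
\end{definition}

For the rest of this section we fix an action of $\ZZ^r$ satisfying (M), and an invariant Borel probability measure $\mu$. By minimality, $\mu$ has full support. Let $\pi:X\to Z$ be the maximal equicontinuous factor of the action. Thus $Z$ is a compact abelian group with an invariant metric $\rho$, each $T^v$ acts on it by a translation, and every continuous eigenfunction of the action factors through $\pi$. The number $|v|_Z=\rho(T^vz,z)$ does not depend on $z$. If the action is weakly mixing, $Z$ is a point.

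Let $\KK$ be a sub-$\sigma$-algebra which is invariant under the action. For a Borel set $A$ we put
$$[A]_\KK=\{\EE(\mathbf 1_A\mid\KK)>0\}.$$
Modulo null sets, $[A]_\KK$ contains $A$, and the operation $A\mapsto[A]_\KK$ is increasing and commutes with finite unions and with each $T^v$.

\begin{definition}
An invariant $\sigma$-algebra $\KK$ is \emph{transverse} if $[\pi^{-1}(O)]_\KK$ has full measure for every nonempty open set $O\subset Z$.
\end{definition}

The core of the paper is the following statement, in which no orbit is sampled at the primes.

\begin{theorem}\label{thin}
Let $Q_0,\dots,Q_m\in\ZZ[t]^r$ have nonconstant pairwise differences. Let $U_0,\dots,U_m$ be nonempty open sets, let $\KK_0,\dots,\KK_m$ be transverse, and put $A_i=[U_i]_{\KK_i}$. Then
$$\gamma(n)=\mu\Big(\bigcap_{i=0}^mT^{-Q_i(n)}A_i\Big)$$
is thinly syndetic. If at most one of the $Q_i-Q_0$ has degree one, this remains true with $A_0=U_0$.
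\end{theorem}

We combine it with known results from ergodic theory, which are valid for any measure preserving action of $\ZZ^r$. Put $W_w=\prod_{\ell\in\PP,\ \ell<w}\ell$ and $\Lambda'(n)=\mathbf 1_\PP(n)\log n$, and let $\varphi$ be Euler's function.

\begin{theorem}\label{cited}
Let $Q_0,\dots,Q_m\in\ZZ[t]^r$, let $f_0,\dots,f_m:X\to[0,1]$ be measurable, and set $\alpha(n)=\int\prod_if_i\circ T^{Q_i(n)}\,d\mu$.
\begin{itemize}
\item[(i)] {\rm(Walsh \cite{W})} For all $W\geq1$ and $c\in\ZZ$, the limit
$$\overline\alpha(W,c)=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\alpha(Wn+c)$$
exists.
\item[(ii)] {\rm(Frantzikinakis, Host and Kra \cite[Proposition 3.6]{FHK})} With $W=W_w$,
$$\lim_{w\to\infty}\limsup_{N\to\infty}\max_{\substack{1\leq c<W\\ \gcd(c,W)=1}}\bigg|\frac1N\sum_{n=1}^N\Big(\frac{\varphi(W)}W\Lambda'(Wn+c)-1\Big)\alpha(Wn+c)\bigg|=0.$$
\end{itemize}
\end{theorem}

\begin{corollary}\label{transfer}
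Let $\alpha$ be as in Theorem \ref{cited} and assume that
\begin{equation}\label{local}
\limsup_{w\to\infty}\ \max_{\gcd(c,W_w)=1}\overline\alpha(W_w,c)>0.
\end{equation}
Then $\{p\in\PP;\ \alpha(p)>0\}$ has positive proportion. Condition \eqref{local} holds as soon as some thinly syndetic sequence has the same mean as $\alpha$ on every arithmetic progression.
\end{corollary}

\begin{proof}
Note that $\overline\alpha(W,c)$ depends only on $c$ modulo $W$. By \eqref{local} and Theorem \ref{cited}(ii), there are $\eta>0$, $W=W_w$ and $1\leq c<W$ such that, for all large $N$,
$$\sum_{n=1}^N\Lambda'(Wn+c)\,\alpha(Wn+c)\geq\eta N.$$
So at least $\eta N/\log(WN+W)$ primes $p\leq WN+W$ satisfy $\alpha(p)>0$.

For the last assertion, take the set $S$ and the constant $\eta$ attached to the thinly syndetic sequence for $k=2$. Then $S$ misses a class modulo every prime. Given $w$, the Chinese remainder theorem provides $c$ such that $c+s$ is coprime to $W_w$ for all $s\in S$. Averaging over $n\in W_w\ZZ+c$ gives $\sum_{s\in S}\overline\alpha(W_w,c+s)\geq\eta$. Thus the maximum in \eqref{local} is at least $\eta/\mathrm{card}(S)$.
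\end{proof}

The \emph{rational Kronecker factor} $\KK_{\rm rat}(R)$ of a measure preserving map $R$ is the $\sigma$-algebra generated by the sets which are invariant under some $R^q$, $q\geq1$. The next theorem is due to Frantzikinakis and Kra \cite{FKr} for a single map, and to Frantzikinakis and Kuca \cite{FKu} in general.

\begin{theorem}\label{rat}
Let $R_1,\dots,R_d$ be commuting invertible measure preserving maps of a probability space. Let $P_1,\dots,P_d\in\ZZ[t]$ be linearly independent and vanish at $0$, and let $f_1,\dots,f_d\in L^\infty$. If $\EE(f_i\mid\KK_{\rm rat}(R_i))=0$ for some $i$, then $\frac1N\sum_{n=1}^N\prod_if_i\circ R_i^{P_i(n)}\to0$ in $L^2$.
\end{theorem}

Taking Theorem \ref{thin} for granted, we can now prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{commuting}]
Put $Q_0=0$ and $\alpha(n)=\mu\big(\bigcap_{i=0}^dT^{-Q_i(n)}U_i\big)$. In case (b), $Z$ is a point, so the Borel $\sigma$-algebra is transverse. By Theorem \ref{thin}, $\alpha$ is thinly syndetic, and Corollary \ref{transfer} applies.

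In case (a), let $\KK_i=\KK_{\rm rat}(T^{v_i})$. This $\sigma$-algebra is invariant under the action, and we claim that it is transverse. For $q\geq1$, the translation $T^{qv_i}$ of $Z$ is minimal, hence uniquely ergodic. Therefore, if $f\in C(Z)$, the conditional expectation of $f\circ\pi$ on the $T^{qv_i}$-invariant sets is the constant $\int_Zf$ (for the Haar measure). By martingale convergence, $\EE(f\circ\pi\mid\KK_i)=\int_Zf$. The claim follows by taking $f\neq0$ with $0\leq f\leq\mathbf 1_O$.

By independence, the $Q_i$ have nonconstant differences and at most one of them has degree one. Let $f_i=\EE(\mathbf 1_{U_i}\mid\KK_i)$. The second part of Theorem \ref{thin} shows that
$$\gamma(n)=\mu\Big(U_0\cap\bigcap_{i=1}^dT^{-Q_i(n)}\{f_i>0\}\Big)$$
is thinly syndetic. For every $\delta>0$,
$$\beta(n):=\int_{U_0}\prod_{i=1}^df_i\circ T^{Q_i(n)}\,d\mu\ \geq\ \delta^d\Big(\gamma(n)-\sum_{i=1}^d\mu(0<f_i<\delta)\Big).$$
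The last sum tends to $0$ with $\delta$, so $\beta$ is thinly syndetic too.

For $W\geq1$ and $c\in\ZZ$, the polynomials $P_i(Wt+c)-P_i(c)$ are linearly independent. Theorem \ref{rat} allows us to replace $\mathbf 1_{U_i}$ by $f_i$, one index at a time, and we get $\overline\alpha(W,c)=\overline\beta(W,c)$. Again Corollary \ref{transfer} applies.

In both cases $U_0$ is arbitrary, so the open set $\bigcup_{p\in\PP}\bigcap_{i=1}^dT^{-Q_i(p)}U_i$ is dense. We conclude by Baire's theorem, letting $U_1,\dots,U_d$ run through a countable base.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{commuting}(a) with $r=1$ gives (i)$\implies$(ii). The implication (ii)$\implies$(iii) is clear, and (iii)$\implies$(i) was checked in the introduction.
\end{proof}

\subsection{Preparatory lemmas}
We begin with the coset argument. The first two lemmas are variants of classical facts on the equicontinuous structure relation, going back to F\o lner and Veech \cite{V}. We prove them in the form that we need.

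\begin{lemma}\label{coset}
Let $v\neq0$ and $g=T^v$, and let $x,y\in X$ satisfy $\pi(x)=\pi(y)$. Let $\theta\in\TT^h$, where $\TT=\mathbb R/\ZZ$. For all neighbourhoods $U$ of $y$ and $O$ of $0\in\TT^h$, the set $\{s\in\ZZ;\ g^sx\in U,\ s\theta\in O\}$ has bounded gaps.
\end{lemma}

\begin{proof}
Let $M$ be a minimal subset of $X\times\TT^h$ for the map $(u,t)\mapsto(gu,t+\theta)$. It projects onto $X$. Translations in the second variable send minimal sets to minimal sets, so we may assume that $(x,0)\in M$. Put
$$F_u=\{t\in\TT^h;\ (u,t)\in M\}.$$
Two translates of $M$ are equal or disjoint. Hence $H=F_x$ is the stabilizer of $M$, which is a closed subgroup, and every $F_u$ is a coset of $H$. The map $F:X\to\TT^h/H$ has a closed graph, so it is continuous, and $F_{gu}=F_u+\theta$.

If $\chi$ is a character of $\TT^h/H$, then $f=\chi\circ F$ is a continuous eigenfunction of $g$. For any $v'\in\ZZ^r$, the function $(f\circ T^{v'})/f$ is $g$-invariant, hence constant. So $f$ is an eigenfunction of the whole action, and $f(x)=f(y)$. It follows that $F_y=F_x$, that is, $(y,0)\in M$. Since $M$ is minimal, the orbit of $(x,0)$ visits $U\times O$ with bounded gaps.
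\end{proof}

\begin{lemma}\label{merge}
For $1\leq i\leq m$, let $g_i=T^{v_i}$ with $v_i\neq0$, and let $V_i,U_i$ be nonempty open sets with $\pi(V_i)\subset\pi(U_i)$. Then there are infinitely many $s\geq1$ such that $g_i^sV_i\cap U_i\neq\emptyset$ for all $i$.
\end{lemma}

\begin{proof}
We first move a single set. Let $V'_1,\dots,V'_m$ be nonempty open sets and let $l$ be an index with $\pi(V'_l)\subset\pi(U_l)$. We claim that there are arbitrarily large $s$ such that
\begin{equation}\label{onemove}
g_l^sV'_l\cap U_l\neq\emptyset\qquad\text{and}\qquad g_i^sV'_i\cap V'_i\neq\emptyset\ \text{ for all }i.
\end{equation}
We have $\prod_i\mu(V'_i\cap g_i^{-s}V'_i)=\widehat\sigma(s)$, where $\sigma$ is the spectral measure of the indicator of $\prod_iV'_i$ for $g_1\times\dots\times g_m$. This positive measure has an atom at $0$. Write $\sigma=\sigma_d+\sigma_c$ with $\sigma_d$ discrete and $\sigma_c$ continuous, and let $\kappa>0$ be the mass of $\sigma_d$.

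Keeping finitely many atoms, we find $\theta\in\TT^h$ and a neighbourhood $O$ of $0$ such that $\mathrm{Re}\,\widehat{\sigma_d}(s)>\kappa/2$ whenever $s\theta\in O$. By Wiener's lemma, $|\widehat{\sigma_c}(s)|<\kappa/2$ outside a set of density zero. Choose $x\in V'_l$ and $y\in U_l$ with $\pi(x)=\pi(y)$. By Lemma \ref{coset}, the positive integers $s$ with $g_l^sx\in U_l$ and $s\theta\in O$ have positive lower density. Hence infinitely many of them satisfy $\widehat\sigma(s)>0$, and the claim is proved.

Now start from $V_i^0=V_i$. For $l=1,\dots,m$, apply the claim to the sets $V_i^{l-1}$ and to the index $l$. This gives an integer $s_l\geq1$, and we put
$$V_l^l=g_l^{s_l}V_l^{l-1}\cap U_l,\qquad V_i^l=g_i^{s_l}V_i^{l-1}\cap V_i^{l-1}\quad(i\neq l).$$
The claim is applicable because $V_l^{l-1}\subset V_l$. At the end, the nonempty set $V_i^m$ is contained in $U_i\cap g_i^{s_1+\dots+s_m}V_i$, and $s_1$ can be taken as large as we wish.
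\end{proof}

\begin{lemma}\label{cover}
Let $U$ be a nonempty open set, let $\KK$ be transverse and let $\veps>0$. There are $b_1,\dots,b_L\in\ZZ^r$ with $|b_j|_Z<\veps$ such that $\bigcup_jT^{-b_j}[U]_\KK$ has full measure.
\end{lemma}

\begin{proof}
Fix $z\in\pi(U)$. By minimality, each point of $\pi^{-1}(z)$ is sent by some $T^b$ into $U\cap\pi^{-1}(B(z,\veps))$, and then $|b|_Z<\veps$. By compactness, finitely many such sets $T^{-b_j}U$ cover $\pi^{-1}(z)$. They also cover $\pi^{-1}(O)$ for some open neighbourhood $O$ of $z$. It remains to apply $[\,\cdot\,]_\KK$ to this inclusion.
\end{proof}

Finally, recall that a factor map between minimal systems sends nonempty open sets to sets with nonempty interior. Indeed, a nonempty open set contains a compact set with nonempty interior, finitely many translates of the image of this compact set cover the factor, and Baire's theorem applies.

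\subsection{Proof of Theorem \ref{thin}}
For $e\geq1$, let $\omega_e$ be the number of distinct leading coefficients, in $\ZZ^r$, of those $Q_i-Q_0$ which have degree $e$. The finitely supported sequence $(\omega_e)$ is the \emph{weight} of the family. We compare two weights at the largest index where they differ; this is a well-ordering.

The first assertion is proved by induction on the weight. The second one follows from the first by one more application of the inductive step, and we treat them together. If $m=0$, then $\gamma$ is a positive constant and $S=\{0\}$ works.

Suppose that $m\geq1$ and fix $k\geq1$. As $\mu$ is invariant, we may subtract $Q_0$ from all the polynomials and assume that $Q_0=0$. Let $I_1$ be the set of indices $i\geq1$ for which $Q_i$ has degree one, and let $a_i\neq0$ be the leading coefficient of such a $Q_i$. Let $I_2$ be the set of the remaining indices $i\geq1$.

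\smallskip
\emph{The covering.} For the first assertion, choose $\veps>0$ and points $z_i\in Z$ such that $B(z_i,2\veps)\subset\pi(U_i)$ for $i\in I_1$, and put $U_i^0=\pi^{-1}(B(z_i,\veps))$. Lemma \ref{cover} gives $b_1,\dots,b_L$ with $|b_j|_Z<\veps$ and
\begin{equation}\label{covering}
\mu\Big(\bigcup_{j=1}^LT^{-b_j}A_0\Big)=1.
\end{equation}
For the second assertion, where $A_0=U_0$, we obtain \eqref{covering} from minimality, with no condition on $|b_j|_Z$. In that case we put $U_i^0=X$ for $i\in I_1$.

\smallskip
\emph{The correcting times.} Now that $L$ is known, let $q=(kL)!$. We choose successively $s_1,\dots,s_L\in q\ZZ$ such that
\begin{itemize}
\item[(1)] for $i\in I_1$, the open set $U_i^j=U_i^{j-1}\cap T^{-a_is_j-b_j}U_i$ is nonempty;
\item[(2)] for $i,i'\in I_2$ and $j'<j$, the polynomial $Q_i(t+s_j)-Q_{i'}(t+s_{j'})$ is nonconstant.
\end{itemize}
There are infinitely many choices of $s_j$ satisfying (1). For the first assertion, this follows from Lemma \ref{merge} with $g_i=T^{qa_i}$ and $V_i=T^{b_j}U_i^{j-1}$, because $\pi(V_i)\subset B(z_i,2\veps)\subset\pi(U_i)$. For the second assertion, $I_1$ has at most one element $i$, and the minimality of $T^{qa_i}$ is enough.

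Condition (2) excludes only finitely many values of $s_j$. Indeed, if $i\in I_2$ and $s\neq s'$, then $Q_i(t+s)-Q_i(t+s')$ is nonconstant, so each triple $(i,i',j')$ excludes at most one value.

\smallskip
\emph{The derived family.} Consider the following polynomials, open sets and $\sigma$-algebras:
$$\big(Q_i(t),\,U_i^L,\,\KK_i\big)\ \text{ for }i\in I_1,\qquad\big(Q_i(t+s_j)+b_j,\,U_i,\,\KK_i\big)\ \text{ for }i\in I_2,\ 1\leq j\leq L.$$
By (2) and the hypothesis on the $Q_i$, these polynomials have nonconstant pairwise differences. They have the same degrees and leading coefficients as $Q_1,\dots,Q_m$. Let one of them, of minimal degree $e$, play the role of $Q_0$. Subtracting it leaves $\omega_{e'}$ unchanged for $e'>e$ and lowers $\omega_e$ by one. So the derived family has a smaller weight.

Let $E(n)$ be the intersection attached to the derived family:
$$E(n)=\bigcap_{i\in I_1}T^{-Q_i(n)}[U_i^L]_{\KK_i}\ \cap\bigcap_{i\in I_2}\bigcap_{j=1}^LT^{-Q_i(n+s_j)-b_j}A_i.$$
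The first assertion, applied to this family, gives a $kL$-thin set $S'$ and $\eta>0$ such that $\max_{s'\in S'}\mu(E(n+s'))\geq\eta$ for all $n$.

\smallskip
\emph{Conclusion.} We argue modulo null sets. Let $x\in E(n)$. By \eqref{covering}, there is $j$ such that $y=T^{b_j}x\in A_0$. For $i\in I_2$, we have $T^{Q_i(n+s_j)}y\in A_i$ by the definition of $E(n)$. For $i\in I_1$, condition (1) gives
$$T^{Q_i(n+s_j)}y=T^{a_is_j+b_j}T^{Q_i(n)}x\in\big[T^{a_is_j+b_j}U_i^L\big]_{\KK_i}\subset A_i.$$
Thus $E(n)\subset\bigcup_jT^{-b_j}\bigcap_{i=0}^mT^{-Q_i(n+s_j)}A_i$, and therefore
$$\mu(E(n))\leq\sum_{j=1}^L\gamma(n+s_j).$$
With $S=S'+\{s_1,\dots,s_L\}$, we obtain $\max_{s\in S}\gamma(n+s)\geq\eta/L$ for all $n$.

It remains to see that $S$ is $k$-thin. Modulo a prime $\ell\leq kL$, all the $s_j$ vanish and $S'$ meets a single class, so $S$ meets a single class. Modulo a prime $\ell>kL$, the set $S$ meets at most $L\cdot\ell/(kL)=\ell/k$ classes. \qed

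\subsection{Consequences and remarks}
Independence cannot be dropped from Theorem \ref{main}. For an irrational rotation and dependent polynomials, every orbit stays in a coset of a proper closed subgroup of $\TT^d$. We also note that the above proof recovers the density theorems of \cite{GHSWY} and \cite{Q} without using topological characteristic factors beyond the equicontinuous one.

Flows provide many actions satisfying (M). If $(\phi_\tau)_{\tau\in\mathbb R}$ is a minimal flow on $X$, it is classical that $\phi_\tau$ is minimal for all but countably many $\tau$. Applying Theorem \ref{commuting}(a) to $T^v=\phi_{v_1\tau_1+\dots+v_d\tau_d}$, we get the following.

\begin{corollary}
Let $(\phi_\tau)$ be a minimal flow on a compact metric space $X$ and let $P_1,\dots,P_d\in\ZZ[t]$ be independent. For all $(\tau_1,\dots,\tau_d)$ outside a countable union of affine hyperplanes, the set $\{(\phi_{\tau_1P_1(p)}x,\dots,\phi_{\tau_dP_d(p)}x);\ p\in\PP\}$ is dense in $X^d$ for generic $x$.
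\end{corollary}

\section{Arithmetic progressions with prime differences}

The polynomials $t,2t,\dots,dt$ are not independent, and nilsystems now obstruct density. We keep the principle of Section 2, which is to look for a correcting time in a set that misses a class modulo every prime. This time the set is $\{2h^2;\ h\in\ZZ\}$, and the correction is provided by a known polynomial theorem, applied to a joining of $X$ with itself.

For a minimal system $(Y,T)$, let $\pi_Y:Y\to Y_\infty$ be its maximal $\infty$-step pronilfactor. It is the largest factor of $Y$ which is an inverse limit of minimal nilsystems; see \cite{GHSWY} and the references there. We use three results.

\begin{theorem}\label{nil}
Let $(Y,T)$ be a minimal system.
\begin{itemize}
\item[(i)] {\rm(Huang, Shao and Ye \cite{HSY16})} Suppose that $\pi_Y(x)=\pi_Y(y)$, and let $\zeta$ be a point of a minimal nilsystem $(N,R)$. For all neighbourhoods $U$ of $y$ and $O$ of $\zeta$, there is $n\in\ZZ$ such that $T^nx\in U$ and $R^n\zeta\in O$.
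\item[(ii)] {\rm(Qiu \cite[Theorem B]{Q})} There are minimal almost one-to-one extensions $\sigma:Y^*\to Y$ and $\sigma_\infty:Y_\infty^*\to Y_\infty$, and a factor map $\pi^*:Y^*\to Y_\infty^*$ with $\pi_Y\sigma=\sigma_\infty\pi^*$, having the following property. If $V_0,\dots,V_d\subset Y^*$ are open with $\bigcap_i\pi^*(V_i)\neq\emptyset$, and if $P_1,\dots,P_d\in\ZZ[t]$ are distinct, nonconstant and vanish at $0$, then for some $h\in\ZZ$,
$$V_0\cap T^{-P_1(h)}V_1\cap\dots\cap T^{-P_d(h)}V_d\neq\emptyset.$$
\item[(iii)] {\rm(Frantzikinakis \cite[Theorem A]{F})} If $\nu$ is a totally ergodic invariant measure and $f_0,\dots,f_d\in L^\infty(\nu)$, then
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\int\prod_{i=0}^df_i\circ T^{i(Wn+c)}\,d\nu$$
does not depend on $W\geq1$ and $c\in\ZZ$.
\end{itemize}
\end{theorem}

Statement (i) is the nilpotent counterpart of Lemma \ref{coset}. It extends at once to inverse limits of minimal nilsystems.

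The conclusion of (ii) also holds for open sets $V_0,\dots,V_d\subset Y$, provided $\bigcap_i\pi_Y(V_i)$ has nonempty interior. Indeed, this interior contains a point with a single preimage $z^*$ under $\sigma_\infty$. Then $z^*\in\pi^*(\sigma^{-1}V_i)$ for all $i$, and we apply (ii) to the sets $\sigma^{-1}V_i$.

\begin{proof}[Proof of Theorem \ref{vdw}]
Let $\mu$ be an invariant probability measure and put $\alpha(n)=\mu\big(\bigcap_iT^{-in}U_i\big)$. We shall check condition \eqref{local}. Choose $n_0$ such that $U=\bigcap_iT^{-in_0}U_i$ is nonempty. Then
\begin{equation}\label{shift}
\alpha(n_0+n)\geq\mu\Big(\bigcap_{i=0}^dT^{-in}U\Big)\qquad(n\in\ZZ).
\end{equation}
The integers $2h^2$ miss a class modulo every prime. So, for each $w$, there is $c_w\in\ZZ$ such that $n_0+c_w+2h^2$ is coprime to $W_w$ for \emph{all} $h\in\ZZ$.

Let $\mu_n$ be the image of $\mu$ under $x\mapsto(x,T^nx,\dots,T^{dn}x)$. By Theorem \ref{cited}(i), the weak$^*$ limit
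$$\lambda_w=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu_{W_wn+c_w}$$
exists. Let $\lambda$ be a weak$^*$ limit of $(\lambda_w)$ along a subsequence. It is invariant under the diagonal map $T\times\dots\times T$, which we still denote by $T$.

We first select a minimal subset of the support of $\lambda$. Every power $T^q$, $q\geq1$, is minimal on $X_\infty$, hence uniquely ergodic there, because minimal nilsystems are uniquely ergodic. Thus the image $\nu$ of $\mu$ in $X_\infty$ is totally ergodic. By Theorem \ref{nil}(iii), all the $\lambda_w$, and hence $\lambda$, have the same image $\kappa$ in $X_\infty^{d+1}$, given by
$$\int f_0\otimes\dots\otimes f_d\,d\kappa=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\int\prod_{i=0}^df_i\circ T^{in}\,d\nu\qquad(f_i\in C(X_\infty)).$$
By Furstenberg's multiple recurrence theorem \cite{Fu}, this limit is positive when $f_0=\dots=f_d$ is nonnegative and nonzero. So the support of $\kappa$ contains the diagonal. Consequently, the closed invariant set
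$$\{(x_0,\dots,x_d)\in\mathrm{supp}\,\lambda;\ \pi_X(x_0)=\dots=\pi_X(x_d)\}$$
is nonempty. Let $J$ be a minimal subset of it.

The coordinate maps $\psi_i:J\to X$ are factor maps, and $\pi_X\psi_i$ does not depend on $i$. Hence there is a single factor map $\vartheta:J_\infty\to X_\infty$ such that $\pi_X\psi_i=\vartheta\pi_J$ for all $i$. Put $V_i=\psi_i^{-1}(U)$. We claim that
\begin{equation}\label{fibres}
\pi_J(V_i)\supset\vartheta^{-1}(\pi_X(U))\qquad(0\leq i\leq d).
\end{equation}
Let $\zeta\in J_\infty$ and $y\in U$ satisfy $\vartheta(\zeta)=\pi_X(y)$. Choose $\xi\in\pi_J^{-1}(\zeta)$. The point $x=\psi_i(\xi)$ satisfies $\pi_X(x)=\pi_X(y)$. By Theorem \ref{nil}(i), there are integers $n_l$ such that $T^{n_l}x\to y$ and $T^{n_l}\zeta\to\zeta$. Any cluster point $\xi'$ of $(T^{n_l}\xi)$ satisfies $\psi_i(\xi')=y$ and $\pi_J(\xi')=\zeta$. This proves \eqref{fibres}.

The right-hand side of \eqref{fibres} has nonempty interior. We may therefore apply Theorem \ref{nil}(ii) to $J$, with $P_i(t)=2it^2$. It gives $h\in\ZZ$ such that $J$ meets the open set
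$$\Omega=U\times T^{-2h^2}U\times\dots\times T^{-2dh^2}U.$$
Since $J\subset\mathrm{supp}\,\lambda$, we have $\lambda(\Omega)>0$. By \eqref{shift}, $\mu_n(\Omega)\leq\alpha(n_0+n+2h^2)$ for all $n$. As $\Omega$ is open, it follows that
$$\overline\alpha(W_w,\,n_0+c_w+2h^2)\geq\lambda_w(\Omega)\geq\tfrac12\lambda(\Omega)$$
for infinitely many $w$. By the choice of $c_w$, condition \eqref{local} holds, and Corollary \ref{transfer} completes the proof.
\end{proof}

\begin{corollary}
Let $(X,T)$ be totally minimal and let $d\geq1$. For generic $x$, the sets
$$\{(T^px,\dots,T^{dp}x);\ p\in\PP\}\qquad\text{and}\qquad\{(T^nx,\dots,T^{dn}x);\ n\in\ZZ\}$$
have the same closure. Moreover, there are primes $p_l\to\infty$ such that $T^{ip_l}x\to x$ for $i=1,\dots,d$.
\end{corollary}

\begin{proof}
Let $U_1,\dots,U_d$ belong to a countable base and let $N\geq1$. By Theorem \ref{vdw}, the open set $\bigcup_{p\in\PP,\,p>N}\bigcap_{i=1}^dT^{-ip}U_i$ is dense in $\bigcup_{n\in\ZZ}\bigcap_{i=1}^dT^{-in}U_i$. The difference of these two sets is therefore nowhere dense. If $x$ lies in none of these countably many differences, then every point $(T^nx,\dots,T^{dn}x)$ is a limit along primes tending to infinity. The last assertion is the case $n=0$.
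\end{proof}

Our results have a purely combinatorial form, obtained by applying them to the orbit closure of a colouring under the shift.

\begin{corollary}
Consider a finite colouring of $\ZZ$ in which every block that occurs does so with bounded gaps in every residue class. Let $d\geq1$. Then each nonempty colour class contains a progression $a,a+p,\dots,a+dp$ with $p$ prime. Moreover, any list of $d+1$ occurring colours can be read at $a,a+p,a+p^2,\dots,a+p^d$ for some $a\in\ZZ$ and some prime $p$.
\end{corollary}

\begin{proof}
The hypothesis says that the orbit closure is totally minimal. Apply Theorems \ref{vdw} and \ref{commuting}(a) to the cylinders determined by the colour at $0$.
\end{proof}

Two cases are not reached by our arguments. We do not know whether (M) can be weakened, in Theorem \ref{commuting}(a), to the total minimality of each $T^{v_i}$. Nor do we know whether Theorem \ref{vdw} extends to arbitrary families of polynomials.

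\end{document}
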